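\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,array}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\age}{\operatorname{age}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Cl}{\operatorname{Cl}}

\title{On the $\alpha$-invariants of canonical Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ambro found the sharp lower bound for the $\alpha$-invariant of a toric log Fano variety in terms of its singularities, and expected it to hold without the toric assumption. We show that it fails for canonical Fano varieties in every dimension $n\geq 7$. The counterexamples are weighted hypersurfaces of Picard number one, and we compute their $\alpha$-invariants exactly. As an application, we disprove the conjectured upper bound for the volume of terminal Fano $n$-folds for all $n\geq 10$.
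\end{abstract}

\maketitle

\section{\bf Introduction}
All varieties are defined over $\bC$. Our terminology for singularities of pairs is that of \cite{KM}.

A \emph{Fano variety} is a normal projective variety $X$ such that $-K_X$ is ample. It is called \emph{canonical} (resp. \emph{terminal}) if its singularities are. The \emph{$\alpha$-invariant} of a klt log Fano pair $(X,B)$ is
$$
\alpha(X,B)=\inf\{\lct(X,B;D)\mid 0\leq D\sim_\bQ-(K_X+B)\},
$$
and we write $\alpha(X)=\alpha(X,0)$.

Birkar \cite{Bir} proved that the $\alpha$-invariants of $\epsilon$-lc Fano varieties of a fixed dimension have a positive lower bound. Such a bound is central to the boundedness of Fano varieties, and it controls their volumes. The optimal order of the bound as $\epsilon\to 0$ was recently determined by Bie, Du, and Yu \cite{BDY}. Here we are concerned with the case $\epsilon=1$.

\begin{prob}\label{prob}
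Find the optimal lower bound for $\alpha(X)$, where $X$ runs over all canonical Fano $n$-folds.
\end{prob}

For a positive integer $q$, define $u_{1,q}=q$ and $u_{k+1,q}=u_{k,q}(u_{k,q}+1)$. Put $u_k=u_{k,1}$. This sequence begins with $1,2,6,42,1806$, and the numbers $u_k+1$ form Sylvester's sequence.

\begin{example}[{cf. \cite{Nill, Wang}}]\label{ex toric}
The weighted projective space
$$
\bP\Big(1,\frac{u_{n+1}}{u_n+1},\dots,\frac{u_{n+1}}{u_1+1}\Big)
$$
is a canonical Fano $n$-fold whose $\alpha$-invariant is $1/u_{n+1}$. For $n=3$ it is $\bP(1,6,14,21)$.
\end{example}

Ambro showed that no toric variety does better.

\begin{thm}[{\cite[Introduction]{Amb}}]\label{thm Ambro}
Let $(X,B)$ be an $n$-dimensional toric log Fano pair whose minimal log discrepancy is at least $1/q$, where $q$ is a positive integer. Then $\alpha(X,B)\geq q/u_{n+1,q}$, and this bound is sharp.
\end{thm}

He also proposed this as the sharp bound in general, which would answer Problem \ref{prob}.

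\begin{conj}[{\cite[Introduction]{Amb}}]\label{conj Ambro}
Theorem \ref{thm Ambro} holds without the toric assumption. In particular, $\alpha(X)\geq 1/u_{n+1}$ for every canonical Fano $n$-fold $X$.
\end{conj}

The purpose of this paper is to disprove Conjecture \ref{conj Ambro}. Define
$$
d_3=66,\qquad d_{n+1}=d_n(d_n+1)\quad (n\geq 3).
$$

\begin{thm}\label{main1}
For every $n\geq 4$ there exists a $\bQ$-factorial canonical Fano $n$-fold $X_n$ of Picard number one such that
\begin{enumerate}
\item $\alpha(X_n)=66/d_n$, and this value is attained by a member of $|-K_{X_n}|$;
\item $\alpha(X_n)<1/u_{n+1}$ for all $n\geq 7$;
\item $\alpha(X_n)<1/u_{n+1}^{10/9}$ for all sufficiently large $n$.
\end{enumerate}
\end{thm}

By (3), the conjecture cannot be repaired by inserting a factor that is exponential in $n$. The first values are as follows; those in the last three columns are rounded.
$$
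\begin{array}{c|ccccc}
n&4&5&6&7&8\\ \hline
1/\alpha(X_n)&67&296341&5.8\cdot10^{12}&2.2\cdot10^{27}&3.2\cdot10^{56}\\
u_{n+1}&1806&3263442&1.1\cdot10^{13}&1.1\cdot10^{26}&1.3\cdot10^{52}
\end{array}
$$

There is a related prediction for terminal Fano varieties. Adding a coordinate of weight one to the $(n-1)$-fold of Example \ref{ex toric} gives a terminal Fano $n$-fold of volume $(u_n+1)^n/u_n^{n-2}$, as Kasprzyk observed \cite[Lemma 3.7]{Kas}.

\begin{conj}[{see \cite[Section 1]{Wang}}]\label{conj terminal}
Every terminal Fano $n$-fold $Y$ with $n\geq 4$ satisfies $(-K_Y)^n\leq (u_n+1)^n/u_n^{n-2}$.
\end{conj}

The same operation applied to $X_{n-1}$ gives a counterexample.

\begin{thm}\label{main2}
For every $n\geq 5$ there exists a $\bQ$-factorial terminal Fano $n$-fold $Y_n$ of Picard number one such that, with $T=d_{n-1}/66$,
\begin{enumerate}
\item $(-K_{Y_n})^n=\dfrac{(T+1)^n}{5\cdot 66^{n-3}\,T^{n-2}}$;
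\item $(-K_{Y_n})^n>(u_n+1)^n/u_n^{n-2}$ for all $n\geq 10$.
\end{enumerate}
\end{thm}

\begin{remark}
We do not prove that $X_n$ or $Y_n$ is extremal, so Problem \ref{prob} itself remains open. Our examples say nothing about Conjecture \ref{conj Ambro} for $q\geq 2$. They also leave the Gorenstein case untouched (see Remark \ref{rem Gor}).
\end{remark}

The idea is the following. Example \ref{ex toric} comes from the greedy expansion of $1$ into unit fractions. Its first three dimensions account for $\frac12+\frac13+\frac17$, and the other dimensions expand the remainder $\frac1{42}$. We spend the first three dimensions on the Fano $3$-fold of degree $66$ in $\bP(1,5,6,22,33)$ instead \cite[List 16.6]{Fl}. Its anti-canonical class is $\frac1{66}$ of the class of its equation, so the other dimensions expand $\frac1{66}$. This costs a fixed factor $66$ in the $\alpha$-invariant, but the gain $\frac{66}{42}$ is roughly squared with each new dimension.

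The point to prove is that the singularities stay canonical. The use of Sylvester-type weights to produce extreme hypersurfaces, and of partial sums of weights to verify the Reid--Tai criterion, follows Esser, Totaro, and Wang \cite{ETW, Wang}.

Section \ref{sec pre} collects the facts we need about pairs and weighted hypersurfaces. In Section \ref{sec can}, we prove a criterion for canonical and terminal singularities. In Section \ref{sec alpha}, we define $X_n$ and compute its $\alpha$-invariant with the Connectedness Lemma. The main theorems are proved in Section \ref{sec proof}.

\section*{\bf Notation}

The following symbols are used throughout.

\begin{center}
{\footnotesize
\begin{tabular}{ll}
\hline
$\{t\}$ & the fractional part of a real number $t$\\
$u_1,u_2,u_3,\dots$ & the sequence $1,2,6,42,1806,\dots$\\
$d_3,d_4,d_5,\dots$ & the sequence $66,4422,19558506,\dots$\\
$(a_1,a_2,a_3,a_4)$ & the weights $(33,22,6,5)$\\
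$g$ & the polynomial $x_1^2+x_2^3+x_3^{11}+x_3x_4^{12}$\\
$C^*$ & the affine cone over a hypersurface, minus its vertex\\
$A$ & a Weil divisor corresponding to $\OO(1)$\\
$\age(\theta)$ & see \eqref{eq age}\\
$X(h)$, $Y(h)$ & see Definition \ref{def adm}\\
\hline
\end{tabular}}
\end{center}

\section{\bf Preliminaries}\label{sec pre}

\subsection{Singularities of pairs}\

We use three standard facts.

\begin{prop}\label{facts}\
\begin{enumerate}
\item \emph{(\cite[Proposition 9.5.13]{Laz})} Let $S$ be a smooth variety and $D\geq 0$ a $\bQ$-divisor of multiplicity less than $1$ at every point. Then $(S,D)$ is klt.
\item \emph{(Inversion of adjunction, \cite[Theorem 5.50]{KM})} Let $S$ be a smooth divisor on a smooth variety $V$, and $D\geq0$ a $\bQ$-divisor with no component in $S$. If $(S,D|_S)$ is klt, then $(V,S+D)$ is plt near $S$.
\item \emph{(Connectedness Lemma, \cite[Theorem 5.48]{KM})} Let $X$ be a normal projective variety and $\Delta\geq 0$ a $\bQ$-divisor such that $-(K_X+\Delta)$ is ample. Then the non-klt locus of $(X,\Delta)$ is connected.
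\end{enumerate}
\end{prop}

\subsection{Weighted hypersurfaces}\label{subsec hyp}\

Let $n\geq 3$, and let $\bC^*$ act on $\bC^{n+2}$ with positive integer weights $w_1,\dots,w_{n+2}$. Let $f(z_1,\dots,z_{n+2})$ be a weighted homogeneous polynomial of degree $d$ whose only critical point is the origin. Put
$$
C=\{f=0\},\qquad C^*=C\setminus\{0\},\qquad X=C^*/\bC^*\subset\bP(w_1,\dots,w_{n+2}).
$$
Then $C^*$ is smooth and $X$ is a normal projective $n$-fold.

We call a rational number $0<\theta<1$ \emph{relevant} if $e^{2\pi\sqrt{-1}\theta}$ fixes some point $p\in C^*$. For such $\theta$, set
\begin{equation}\label{eq age}
\age(\theta)=\sum_{i=1}^{n+2}\{w_i\theta\}-\{d\theta\}.
\end{equation}
The derivative $\partial f/\partial z_i$ is homogeneous of degree $d-w_i$. Hence, at a point $p$ fixed by $e^{2\pi\sqrt{-1}\theta}$,
\begin{equation}\label{eq partial}
\frac{\partial f}{\partial z_i}(p)\neq0\quad\Longrightarrow\quad\{w_i\theta\}=\{d\theta\}.
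\end{equation}
At least one of these derivatives is non-zero at $p$.

\begin{lem}\label{lem RT}
Assume that $\age(\theta)\geq 1$ (resp. $>1$) for every relevant $\theta$. Then
\begin{enumerate}
\item $X$ is canonical (resp. terminal), and $\bC^*$ acts freely on $C^*$ outside a subset of codimension at least $2$;
\item $\Cl(X)=\ZZ A$, where $A$ is the ample $\bQ$-Cartier divisor corresponding to $\OO_X(1)$;
\item $-K_X\sim(\sum_i w_i-d)A$ and $A^n=d/\prod_i w_i$;
\item if the pull-back to $C^*$ of a pair $(X,\Delta)$ is plt over an open subset $U\subset X$, then $(X,\Delta)$ is plt on $U$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $p\in C^*$ have stabilizer $G$, and let $N$ be the quotient of $T_pC$ by the tangent line to the orbit. Near the image of $p$, the variety $X$ is analytically isomorphic to $N/G$.

The space $T_pC$ is the kernel of the surjection $df_p:\bC^{n+2}\to\bC$. This map is $G$-equivariant when its target has weight $d$, and $G$ acts trivially on the tangent line to the orbit. So the age of a non-trivial element $e^{2\pi\sqrt{-1}\theta}\in G$ on $N$ is exactly $\age(\theta)$. As this is at least $1$, the element acts neither trivially nor as a quasi-reflection. Now (1) follows from the Reid--Tai criterion \cite[Theorem 4.11]{YPG}.

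The cone $C$ is a hypersurface of dimension at least $4$ with an isolated singularity. Hence its graded coordinate ring is factorial \cite[Exp. XI, Corollaire 3.14]{SGA2}. Together with (1), this gives (2). Statement (3) consists of the usual formulas for a well-formed quasi-smooth hypersurface \cite{Fl}.

Finally, $C^*$ is locally the product of $N$ and a disc, and $N\to N/G$ is finite and \'etale in codimension one. Under such a map, log discrepancies are multiplied by ramification indices \cite[Proof of Proposition 5.20]{KM}. This gives (4).
\end{proof}

\section{\bf A criterion for canonical singularities}\label{sec can}

Put $(a_1,a_2,a_3,a_4)=(33,22,6,5)$ and
$$
g=x_1^2+x_2^3+x_3^{11}+x_3x_4^{12}.
$$
With respect to the weights $a_i$, the polynomial $g$ is homogeneous of degree $66=\sum_i a_i$. A critical point of $g$ satisfies
$$
x_1=x_2=x_3x_4^{11}=11x_3^{10}+x_4^{12}=0,
$$
so it is the origin.

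\begin{definition}\label{def adm}
Let $b_1,\dots,b_m$ be positive integers with $\gcd(b_1,\dots,b_m)=1$, and put $T=\sum_j b_j$. A polynomial $h(y_1,\dots,y_m)$ is \emph{admissible} if it is homogeneous of degree $66T$ for the weights $b_j$ and its only critical point is the origin. In this case we define two hypersurfaces of degree $d=66T$:
\begin{align*}
X(h)&=\{g(x)+h(y)=0\}\subset\bP(33T,22T,6T,5T,b_1,\dots,b_m),\\
Y(h)&=\{g(x)+h(y)+z^d=0\}\subset\bP(33T,22T,6T,5T,b_1,\dots,b_m,1).
\end{align*}
\end{definition}

Their dimensions are $m+2$ and $m+3$. The summands of each equation involve disjoint sets of variables, so both equations satisfy the assumptions of Subsection \ref{subsec hyp}.

\begin{lem}\label{lem phi}
For a real number $t$, put
$$
\phi(t)=\sum_{i=1}^4\{a_it\}-\{66t\}.
$$
Then $\phi(t)$ is a non-negative integer. If $\phi(t)=0$, then $\{t\}<\frac1{66}$.
\end{lem}

\begin{proof}
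Put $\sigma(t)=\sum_i\{a_it\}$. Since $\sigma(t)\equiv 66t \pmod{\ZZ}$, we have $\phi(t)=\lfloor\sigma(t)\rfloor$. This proves the first statement.

Now assume that $\sigma(t)<1$. We may take $0\leq t<1$. Let $t'\in[0,t]$ be the largest number such that $a_it'\in\ZZ$ for some $i$. None of the functions $\{a_is\}$ jumps for $t'<s\leq t$, so
\begin{equation}\label{eq sigma}
\sigma(t')+66(t-t')=\sigma(t)<1.
\end{equation}

We claim that $t'=0$. Suppose that $t'>0$. If $66t'\in\ZZ$, then $\sigma(t')$ is an integer. It is positive because $\gcd(5,6)=1$, and this contradicts \eqref{eq sigma}. If $66t'\notin\ZZ$, then $5t'\in\ZZ$, since $33$, $22$, and $6$ divide $66$. Thus $t'=k/5$ with $1\leq k\leq4$. Then
$$
\sigma(t')\geq\{33t'\}+\{22t'\}=\{3k/5\}+\{2k/5\}=1,
$$
which again contradicts \eqref{eq sigma}.

Hence $t'=0$, and \eqref{eq sigma} says that $66t<1$.
\end{proof}

The next proposition is the key step. It requires no further condition on the weights $b_j$.

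\begin{prop}\label{prop can}
Let $h$ be admissible. Then the assumption of Lemma \ref{lem RT} holds for $X(h)$, and it holds with strict inequalities for $Y(h)$. In particular, both varieties are $\bQ$-factorial of Picard number one, and
\begin{enumerate}
\item $X(h)$ is a canonical Fano variety with $-K_{X(h)}\sim TA$;
\item $Y(h)$ is a terminal Fano variety with $-K_{Y(h)}\sim(T+1)A$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\theta$ be relevant for one of the two hypersurfaces, and let $p\in C^*$ be a point fixed by $e^{2\pi\sqrt{-1}\theta}$. Put
$$
t=T\theta,\qquad \beta=\sum_{j=1}^m\{b_j\theta\}.
$$
Then $\beta\equiv t\pmod\ZZ$. Also $\beta>0$, because $\gcd(b_1,\dots,b_m)=1$. By \eqref{eq age},
$$
\age(\theta)=\begin{cases}\phi(t)+\beta&\text{for }X(h),\\ \phi(t)+\beta+\theta&\text{for }Y(h).\end{cases}
$$
So in both cases it is enough to show that $\phi(t)+\beta\geq1$.

Suppose that $\phi(t)+\beta<1$. Then $\phi(t)=0$ and $\beta=\{t\}$, so Lemma \ref{lem phi} gives $0<\beta<\frac1{66}$. It follows that
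$$
\{d\theta\}=66\beta,\qquad \{a_iT\theta\}=a_i\beta<66\beta,\qquad \{b_j\theta\}\leq\beta<66\beta
$$
for all $i$ and $j$. By \eqref{eq partial}, the derivatives of the equation with respect to all $x_i$ and all $y_j$ vanish at $p$.

For $X(h)$ this contradicts the smoothness of $C^*$. For $Y(h)$, the coordinate $z$ has weight one and $\theta\notin\ZZ$, so $z(p)=0$. Hence the derivative with respect to $z$ vanishes at $p$ as well, and we reach the same contradiction.

The remaining statements follow from Lemma \ref{lem RT}, since the sums of the weights are $67T$ and $67T+1$ respectively.
\end{proof}

\begin{remark}\label{rem Gor}
The point at which only $x_4$ is non-zero lies on both hypersurfaces, and its stabilizer has order $5T$. This divides neither $T$ nor $T+1$. So $X(h)$ and $Y(h)$ are never Gorenstein.
\end{remark}

\section{\bf Computation of the $\alpha$-invariant}\label{sec alpha}

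Fix $n\geq4$. The recursion for $d_i$ gives $\frac1{d_i+1}=\frac1{d_i}-\frac1{d_{i+1}}$, and therefore
\begin{equation}\label{eq d}
\prod_{i=3}^{n-1}(d_i+1)=\frac{d_n}{66},\qquad \sum_{i=3}^{n-1}\frac1{d_i+1}+\frac1{d_n}=\frac1{66}.
\end{equation}
Take $n-2$ variables $y_3,\dots,y_n$ with weights
$$
b_i=\frac{d_n}{d_i+1}\quad(3\leq i\leq n-1),\qquad b_n=1.
$$
By \eqref{eq d}, these are integers with sum $T=d_n/66$. Hence
$$
h_n=\sum_{i=3}^{n-1}y_i^{d_i+1}+y_n^{d_n}
$$
is admissible. We define $X_n=X(h_n)$. By Proposition \ref{prop can}, it is a $\bQ$-factorial canonical Fano $n$-fold of Picard number one.

\begin{example}
The $4$-fold $X_4$ is the hypersurface
$$
x_1^2+x_2^3+x_3^{11}+x_3x_4^{12}+y_3^{67}+y_4^{4422}=0
$$
in $\bP(2211,1474,402,335,66,1)$, and $-K_{X_4}\sim67A$.
\end{example}

Let $E\subset X_n$ be the divisor $\{y_n=0\}$, so that $E\sim A$ and $-K_{X_n}\sim TE$. The affine cone over $E$ is
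$$
\{x_1^2+F=0\},\qquad\text{where } F=x_2^3+x_3^{11}+x_3x_4^{12}+\sum_{i=3}^{n-1}y_i^{d_i+1}.
$$
It is integral and smooth away from the vertex. Thus $E$ is a prime divisor, and its pull-back $S$ to $C^*$ is smooth.

\begin{lem}\label{lem mult}
Let $\psi$ be a weighted homogeneous polynomial of degree $k$ which does not vanish identically on $S$. Then $\ord_p(\psi|_S)\leq 2k/33$ for every $p\in S$.
\end{lem}

\begin{proof}
Let $\pi:S\to\bC^{n}$ be the projection to the coordinates $x_2,x_3,x_4$, $y_3,\dots,y_{n-1}$. Each of these coordinates has weight at least $66$, since $T\geq67$ and $b_i\geq b_{n-1}=d_{n-1}\geq66$ for $i\leq n-1$.

On $S$ we can write $\psi=\psi_0+x_1\psi_1$, where $\psi_0$ and $\psi_1$ are weighted homogeneous polynomials on $\bC^n$. The norm $\Psi=\psi_0^2+F\psi_1^2$ is a non-zero polynomial of weighted degree $2k$. Its ordinary degree is therefore at most $2k/66$, so $\ord_{\pi(p)}\Psi\leq k/33$.

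If $x_1(p)\neq0$, then $\pi$ is \'etale at $p$. If $x_1(p)=0$, then $F$ is part of a local coordinate system at $\pi(p)$, and $\pi$ has the local form $(v_1,v_2,\dots,v_n)\mapsto(v_1^2,v_2,\dots,v_n)$. In both cases, pulling back by $\pi$ at most doubles the order of a function. Since $\psi|_S$ divides $\pi^*\Psi$, we get
\[
\ord_p(\psi|_S)\leq\ord_p\pi^*\Psi\leq 2k/33.\qedhere
\]
\end{proof}

\begin{prop}\label{prop alpha}
We have $\alpha(X_n)=\lct(X_n;TE)=1/T$.
\end{prop}

\begin{proof}
Since $TE\in|-K_{X_n}|$, we have $\alpha(X_n)\leq\lct(X_n;TE)\leq1/T$. It remains to show that $(X_n,D)$ is lc for every effective $D\sim_\bQ E$.

Write $D=\lambda E+D'$, where $D'\geq0$ does not contain $E$. Then $0\leq\lambda\leq1$ and $D'\sim_\bQ(1-\lambda)A$. As $D\leq E+D'$, it is enough to prove that $(X_n,E+D')$ is plt.

Let $\widehat D'$ be the pull-back of $D'$ to $C^*$. For a sufficiently divisible integer $l>0$, the divisor $l\widehat D'$ is cut out by a weighted homogeneous polynomial of degree $l(1-\lambda)$. By Lemma \ref{lem mult}, the multiplicity of $\widehat D'|_S$ is at most $2/33$ at every point. By Proposition \ref{facts}(1) and (2), the pair $(C^*,S+\widehat D')$ is plt near $S$. Its plt locus is $\bC^*$-invariant, so $(X_n,E+D')$ is plt near $E$ by Lemma \ref{lem RT}(4).

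In particular, $E$ is a connected component of the non-klt locus of $(X_n,E+D')$. On the other hand,
$$
-(K_{X_n}+E+D')\sim_\bQ(T-2+\lambda)A
$$
is ample. By Proposition \ref{facts}(3), the non-klt locus equals $E$. Hence $(X_n,E+D')$ is plt everywhere.
\end{proof}

\section{\bf Proof of the main theorems}\label{sec proof}

\subsection{Comparison of the two sequences}

\begin{lem}\label{lem growth}
There exists a constant $\kappa>1$ such that, for all $n\geq4$,
\begin{enumerate}
\item $d_n>(2.4)^{2^{n-4}}(u_{n+1}+1)$;
\item $d_n>\kappa^{2^{n-4}}u_{n+1}^{10/9}$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $d_{k+1}>d_k^2$ and $u_{k+1}+1<(u_k+1)^2$. Starting from $d_4=4422$ and $u_5+1=1807$, induction gives
$$
d_n\geq4422^{2^{n-4}},\qquad u_{n+1}+1\leq1807^{2^{n-4}}.
$$
Statement (1) follows because $4422/1807>2.4$. Since $(2.4)^9>1807$, the number $\kappa=4422/1807^{10/9}$ is greater than $1$, and it satisfies (2).
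\end{proof}

\subsection{Proof of Theorem \ref{main1}}\

Take $X_n$ as in Section \ref{sec alpha}. Statement (1) is Proposition \ref{prop alpha}.

If $n\geq7$, then $(2.4)^{2^{n-4}}\geq(2.4)^8>66$. By Lemma \ref{lem growth}(1),
$$
\frac1{\alpha(X_n)}=\frac{d_n}{66}>u_{n+1}.
$$
This proves (2). Statement (3) follows from Lemma \ref{lem growth}(2), since $\kappa^{2^{n-4}}>66$ for all large $n$. \qed

\subsection{Proof of Theorem \ref{main2}}\

For $n\geq5$, put $Y_n=Y(h_{n-1})$, $d=d_{n-1}$, and $T=d/66$. By Proposition \ref{prop can}, $Y_n$ is a $\bQ$-factorial terminal Fano $n$-fold of Picard number one with $-K_{Y_n}\sim(T+1)A$.

Apart from two weights equal to $1$, the weights of $Y_n$ are $33T$, $22T$, $6T$, $5T$, and $d/(d_i+1)$ for $3\leq i\leq n-2$. By \eqref{eq d}, their product is
$$
5\cdot66^2\,T^4\cdot\frac{(66T)^{n-4}}{T}=5\cdot66^{n-2}\,T^{n-1}.
$$
Lemma \ref{lem RT}(3) then gives
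$$
(-K_{Y_n})^n=\frac{(T+1)^n\cdot66T}{5\cdot66^{n-2}\,T^{n-1}}=\frac{(T+1)^n}{5\cdot66^{n-3}\,T^{n-2}},
$$
which is (1).

Now let $n\geq10$. Then $2^{n-4}\geq5n$. Since $(2.4)^5>66$, we have $(2.4)^{2^{n-4}}>66^n$. Applying Lemma \ref{lem growth}(1) to $d_{n-1}$, we obtain
$$
(-K_{Y_n})^n>\frac{d_{n-1}^2}{5\cdot66^{n-1}}>\frac{(2.4)^{2^{n-4}}}{5\cdot66^{n-1}}(u_n+1)^2>13(u_n+1)^2.
$$
On the other hand, $n-2\leq u_n$, so
$$
\frac{(u_n+1)^n}{u_n^{n-2}}=(u_n+1)^2\Big(1+\frac1{u_n}\Big)^{n-2}<3(u_n+1)^2.
$$
This proves (2). \qed

\end{document}
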